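\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

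\title[Generic Blow-Up for the Ablowitz--Ladik Lattice]{Generic Blow-Up for the Defocusing Ablowitz--Ladik Lattice via Inverse Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the defocusing Ablowitz--Ladik lattice are global if $|q_n|\le 1$ at every site. We prove that above this threshold finite-time blow-up is generic, in three settings. In $\ell^2$, an open and dense set of the data with $\sup|q_n|>1$ blows up, and so does every datum with an odd number of sites outside the unit circle and none on it. Around any exponentially unstable plane wave, an open and dense set of $\ell^p$ perturbations blows up, and we find the leading asymptotics of the shortest lifespan. This proves a conjecture of Hennig, Karachalios, Mantzavinos, Mitsotakis and Prinari. Finally, for every $N\ge2$, almost every $N$-periodic datum with all sites outside the unit circle blows up.
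\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The defocusing Ablowitz--Ladik lattice (AL)
$$ i\dot u_n+(u_{n+1}-2u_n+u_{n-1})-|u_n|^2(u_{n+1}+u_{n-1})=0,\qquad n\in\Z, $$
was introduced in \cite{AL76} as a discretization of the cubic nonlinear Schr\"odinger equation that retains its integrability. The gauge transformation $q_n=e^{2it}u_n$ turns it into
\begin{equation}\label{AL}
\dot q_n=i\rho_n(q_{n+1}+q_{n-1}),\qquad \rho_n=1-|q_n|^2 .
\end{equation}
Each datum $q\in\ell^\infty(\Z)$ generates a solution on a maximal interval $(-T_-(q),T_+(q))$, and the $\ell^\infty$ norm diverges at a finite endpoint. The sign of each $\rho_n$ is conserved, so data with $\|q\|_\infty\le1$ are global. We call $n$ a \emph{large site} if $|q_n|>1$. Large sites have no counterpart in the continuous defocusing equation.

Ohta and Yang \cite{OY14} observed that a background of amplitude greater than one is modulationally unstable, and found rogue waves on it that become infinite in finite time. Inverse scattering on such a background was developed by Ortiz and Prinari \cite{OP19}, and both regular and singular breathers are known \cite{BCKOP25,CP26,OP19}. Coppini and Santini \cite{CS24} constructed singular breathers of Akhmediev type. By matched asymptotic expansions, they predicted that a generic small periodic perturbation of the background blows up.

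Hennig, Karachalios, Mantzavinos, Mitsotakis and Prinari \cite{HKMMP26} asked which behavior is dominant for general data outside the unit ball of $\ell^\infty$, under zero, nonzero and periodic boundary conditions. They constructed singular and global solutions in which the neighbors of a large site are pinned to the unit circle. Their Theorem 3 is an alternative: a solution blows up unless it falls below each of these singular solutions before that one blows up. It does not determine from the datum which case occurs. In \cite[Section 4]{HKMMP26} they conjecture that modulational instability of plane waves of amplitude greater than one, and of solutions on such a background, triggers blow-up. A further preprint on singular and global solutions is \cite{X26}; we have not had access to its text and make no comparison with it.

Here we prove that blow-up is generic under each of the three boundary conditions. Our results contain the conjecture of \cite{HKMMP26} and, with no smallness assumption, the prediction of \cite{CS24} that generic periodic perturbations blow up. Before stating them (Section \ref{intro:results}) we introduce the Lax representation (Section \ref{intro:lax}) and the scattering data (Section \ref{intro:data}).

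\subsection{AL as an Integrable System}\label{intro:lax}

It is useful to combine \eqref{AL} with the Schur flow into one system with a complex time $\zeta$. Writing $\partial=\partial/\partial\zeta$ and $\dbar=\partial/\partial\bar\zeta$, this system is
\begin{equation}\label{AL2}
\partial q_n=i\rho_nq_{n+1},\qquad \dbar q_n=i\rho_nq_{n-1}.
\end{equation}
On the real $\zeta$-axis it reduces to \eqref{AL}. For functions of a spectral parameter $z$ we set
$$ f^*(z)=\overline{f(1/\bar z)},\qquad \mat{f_1}{f_2}{f_3}{f_4}^{\sharp}=\mat{f_4^*}{f_3^*}{f_2^*}{f_1^*}. $$
The operation $\sharp$ preserves products. With
\begin{equation}\label{LV}
L_n=\mat{1}{q_n}{z\bar q_n}{z},\quad
V_n=i\mat{z^{-1}-q_n\bar q_{n-1}}{z^{-1}q_n}{\bar q_{n-1}}{0},\quad W_n=V_n^\sharp,
\end{equation}
the system \eqref{AL2} takes the form (see Appendix \ref{app:lax})
\begin{equation}\label{Lax}
\partial L_n=V_{n+1}L_n-L_nV_n,\qquad \dbar L_n=W_{n+1}L_n-L_nW_n .
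\end{equation}

\subsection{Scattering Data}\label{intro:data}

Put
$$ S_n=\diag(1,z^{-n-1})\,L_n\diag(1,z^n)=\mat{1}{q_nz^n}{\bar q_nz^{-n}}{1}. $$
For $q\in\ell^1$ and $z$ on the unit circle $\T$, the \emph{transition matrix} is
\begin{equation}\label{S}
S=\cdots S_{1}S_0S_{-1}\cdots=\mat{a}{b}{b^*}{a^*},\qquad |a|^2-|b|^2=c:=\prod_n\rho_n .
\end{equation}
Expanding the product gives
\begin{equation}\label{a}
a(z)=1+\sum_{k\ge1}\ \sum_{n_1<\dots<n_{2k}}\ \prod_{j=1}^k\bar q_{n_{2j-1}}q_{n_{2j}}z^{n_{2j}-n_{2j-1}} .
\end{equation}
In the unit disc $\D$, the $k$th term is at most $\frac1{k!}\bigl(\|q\|_2^2|z|/(1-|z|)\bigr)^k$. Thus \eqref{a} defines an analytic function in $\D$ for every $q\in\ell^2$. It satisfies $a(0)=1$ and depends continuously on $q$, locally uniformly in $z$.

\subsection{Summary of Results}\label{intro:results}

We say that $q$ \emph{blows up} if both $T_+(q)$ and $T_-(q)$ are finite. Our first theorem concerns decaying data.

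\begin{theorem}\label{thm:decay}
Let $q\in\ell^2$ have at least one large site, and let $|q_n|\neq1$ for all $n$.
\begin{itemize}
\item[(i)] If the number of large sites is odd, then $q$ blows up.
\item[(ii)] If $a$ has a nonreal or multiple zero in $\D$, then $q$ blows up.
\item[(iii)] If $q\in\ell^1$, then $(e^{in\theta}q_n)_{n\in\Z}$ blows up for all but at most two values of $\theta\in\R/2\pi\Z$.
\end{itemize}
Moreover, an open and dense subset of $\{q\in\ell^2:\|q\|_\infty>1\}$ blows up.
\end{theorem}

For example, the datum $q_n=A\delta_{n0}$ is global exactly when $|A|\le1$.

Next, let $A>1$, $w=A^2-1$ and $k\in\R$. The plane wave
\begin{equation}\label{E}
E_n(t)=Ae^{i(kn-2wt\cos k)}
\end{equation}
solves \eqref{AL}. The largest growth rate of the linearized equation is
\begin{equation}\label{gammastar}
\gamma_*=\begin{cases}4\sqrt{A^2-1}\,|\cos k|,& A^2\le2,\\ 2A^2|\cos k|,&A^2\ge2,\end{cases}
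\end{equation}
so $E$ is exponentially unstable exactly when $\cos k\ne0$. We say that $q^0\in\ell^\infty$ \emph{has background $E$} if there are integers $|n_j|\to\infty$ and constants $|c_j|=1$ with $c_jq^0_{n+n_j}\to E_n(0)$ for each $n$. This includes the plane wave itself, and every rogue wave, breather or step that approaches it at one end of the lattice.

\begin{theorem}\label{thm:wave}
Let $A>1$ and $\cos k\neq0$.
\begin{itemize}
\item[(i)] If $q^0$ has background $E$ and $1\le p<\infty$, then an open and dense subset of $q^0+\ell^p$ blows up.
\item[(ii)] For $1\le p\le\infty$, as $\eps\to0$,
$$ \inf\bigl\{T_+(q):\|q-E(0)\|_p\le\eps\bigr\}=\bigl(\gamma_*^{-1}+o(1)\bigr)\log(1/\eps). $$
\item[(iii)] Let $\omega_n$ be independent and uniformly distributed in $\D$. Almost surely, $E(0)+\eps\omega$ blows up for every $\eps>0$, and its lifespan $T_+$ has the asymptotics in {\rm(ii)}.
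\end{itemize}
\end{theorem}

For periodic data, blow-up is generic in the sense of measure.

\begin{theorem}\label{thm:periodic}
Let $N\ge2$. Lebesgue almost every $N$-periodic sequence with $|q_n|>1$ for all $n$ blows up.
\end{theorem}

\begin{remark}
Exceptional data do exist. If $q_{\pm1}=\pm1$ and $|q_n|<1$ for $|n|\ge2$, then $q_0$ is constant in time and the solution is global. So the hypothesis $|q_n|\ne1$ is needed in Theorem \ref{thm:decay}(i). For $s>0$ and $x\notin\Z$, the standing wave $e^{2it\cosh s}\sinh s/\sinh (s(n-x))$ has exactly two large sites, so the parity assumption is needed too. Plane waves are exceptions in Theorems \ref{thm:wave} and \ref{thm:periodic}. We make no claim about the backgrounds with $\cos k=0$, or about periodic data in which only some sites are large.
\end{remark}

Section \ref{sec:prelim} collects preliminary facts. In Section \ref{sec:direct} we prove Theorem \ref{thm:decay} by showing that global existence imposes a Hardy space bound which the linear evolution of $b$ must violate. In Section \ref{sec:RHP} a Riemann--Hilbert problem continues every bounded solution past its singularities, and yields a blow-up criterion that is stable under pointwise convergence of the data. Section \ref{sec:wave} applies this criterion to prove Theorem \ref{thm:wave}. Theorem \ref{thm:periodic} is proved in Section \ref{sec:periodic}, from a maximum principle in the $\zeta$-plane and a nonresonance property of the flow on the Jacobian. Two computations are left to the appendices.

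A word on notation: $t$ is always real time and $\zeta$ complex time. A superscript $j$ marks truncation to $[-j,j]$. The subscripts $+$ and $-$ on scattering data refer to the half-lines $n\ge0$ and $n<0$. Constants $C$ may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local Solutions and Symmetries}

The two real vector fields that make up \eqref{AL2} are polynomial on $\ell^\infty$ and commute (Appendix \ref{app:lax}). Hence \eqref{AL2} has a unique real-analytic solution on a disc about $\zeta=0$, whose radius depends only on a bound for $\|q\|_\infty$. This solution can be continued along a polygonal path for as long as it stays bounded. With $h_n=\bar q_nq_{n+1}$, we have
\begin{equation}\label{cons}
\partial\rho_n=-i\rho_n(h_n-h_{n-1}),\qquad \dbar h_n=i(\rho_{n+1}-\rho_n).
\end{equation}
In particular the sign of $\rho_n$ is conserved, and so is $\rho_1\cdots\rho_N$ for $N$-periodic data.

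Translations, constant phase factors and the reflection $n\mapsto-n$ preserve $T_\pm$. Complex conjugation exchanges $T_+$ and $T_-$. By \eqref{a}, translations preserve $a$, while reflection and conjugation each replace $a(z)$ by $\overline{a(\bar z)}$.

\subsection{The Transition Matrix for $\ell^2$ Data}

We use the following result from \cite[Lecture 2]{TT}, where it is adapted from work of Sylvester and Winebrenner. The conventions there differ from ours by a reflection of the sequence and the factors $\rho_n^{-1/2}$.

\begin{lemma}\label{lem:TT}
Let $q\in\ell^2$ be supported on a half-line, with $|q_n|<1$ for all $n$. Then the transition matrices $S^j$ of its truncations converge in measure on $\T$, and $\log|a^j|$ converges in $L^1(\T)$.
\end{lemma}

Now let $q\in\ell^2$ be arbitrary. Split $\Z$ into a finite interval and two half-lines on which $|q_n|<1$, and factor $S^j$ accordingly. By Lemma \ref{lem:TT}, $a^j$ and $b^j$ converge in measure on $\T$. We call the limits $a$ and $b$. They obey $|a|^2-|b|^2=c$.

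The operator norm of a matrix of the form \eqref{S} is $|a|+|b|$, which is at most $2|a|$ for each of the two half-line factors. Hence the functions $\log(1+|a^j|+|b^j|)$ are uniformly integrable, and converge in $L^1$. Let $O^j$ and $O$ be the outer functions, positive at $0$, with
\begin{equation}\label{O}
|O^j|=(1+|a^j|+|b^j|)^{-1},\qquad |O|=(1+|a|+|b|)^{-1}\quad\text{on }\T.
\end{equation}
Then $O^j\to O$ locally uniformly in $\D$ and, by Kolmogorov's theorem on conjugate functions, in measure on $\T$.

\section{The Direct Scattering Map and Decaying Data}\label{sec:direct}

Let $\varphi(z)=z+z^{-1}$. Theorem \ref{thm:decay} rests on the following consequence of global existence. Part (ii) of the theorem has a finite-dimensional predecessor: for the indefinite Toda lattice, complex scattering data force blow-up \cite{KY96}.

\begin{proposition}\label{prop:hardy}
Let $q\in\ell^2$ satisfy $|q_n|\ne1$ for all $n$ and $|q_n|<1$ for $n\ge0$. If $T_+(q)=\infty$, there are functions $F_t$, $t\ge0$, in the closed unit ball of $H^\infty(\D)$ with the following properties.
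\begin{itemize}
\item[(a)] $|F_t-e^{-it\varphi}O\bar b|\le|Oa|$ almost everywhere on $\T$.
\item[(b)] If $z_0\in\D$ is a zero of $a$ of order $m$, then $F_0(z_0)\ne0$, and $F_t-e^{-it\varphi}F_0$ vanishes at $z_0$ to order at least $m$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:decay}, given Proposition \ref{prop:hardy}]
The hypotheses of (i) and (ii) are invariant under conjugation, so it is enough to exclude $T_+(q)=\infty$. After a translation, Proposition \ref{prop:hardy} applies.

(i) Here $c<0$. Squaring (a) and using $|b|^2-|a|^2=|c|$, we find
\begin{equation}\label{positive}
2\Real\bigl(F_t\,\bar O\,b\,e^{it\varphi}\bigr)\ge|c|\,|O|^2\quad\text{a.e. on }\T.
\end{equation}
Write $z=e^{i\theta}$, so that $\varphi=2\cos\theta$, and let $g$ be smooth with compact support in $(-\pi,0)$. For $n\ge0$ and $t\ge1$, the derivative of $n\theta+2t\cos\theta$ is at least $(n+t)/C$ on the support of $g$. Two integrations by parts give $\bigl|\int z^nge^{it\varphi}\,d\theta\bigr|\le C(n+t)^{-2}$. The Taylor coefficients of $F_t$ are bounded by $1$, so
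$$ \int_{-\pi}^0F_t\,g\,e^{it\varphi}\,d\theta\longrightarrow0\qquad(t\to\infty). $$
Since $|F_t|\le1$, the same holds for every $g\in L^1(-\pi,0)$. The choice $g=\bar Ob$ contradicts \eqref{positive}.

(ii) If $a$ has a nonreal zero $z_0$, we may assume $\Imag z_0<0$ by reflecting $q$ before translating it. Then $\Imag\varphi(z_0)>0$, and by (b)
$$|F_t(z_0)|=e^{t\Imag\varphi(z_0)}|F_0(z_0)|\to\infty.$$
If $z_0$ is a real multiple zero, then (b) gives
$$|F_t'(z_0)|=|F_0'(z_0)-it\varphi'(z_0)F_0(z_0)|\to\infty,$$
because $\varphi'(z_0)\ne0$. Either conclusion contradicts $\|F_t\|_\infty\le1$.

(iii) By (i) we may assume that the large sites are $n_1<\dots<n_{2m}$, with $m\ge1$. The set of $\ell^1$ sequences having these large sites, and $|q_n|<1$ elsewhere, is connected. On this set $c>0$, so $a$ does not vanish on $\T$ and the number of its zeros in $\D$ is constant. For the sequence equal to $\lambda$ at the large sites and to $0$ elsewhere, \eqref{a} gives
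$$ \lambda^{-2m}a(z)\to z^{\sum_j(n_{2j}-n_{2j-1})}\qquad(\lambda\to\infty). $$
Hence $a$ has at least one zero $z_0\in\D$, and $z_0\ne0$. Multiplying $q_n$ by $e^{in\theta}$ replaces $a(z)$ by $a(e^{i\theta}z)$. The zero $e^{-i\theta}z_0$ is real for only two values of $\theta$, and (ii) applies to all others.

Finally, consider the data that satisfy the hypotheses of the theorem and have either an odd number of large sites or a nonreal zero of $a$. This set is open in $\ell^2$ by Hurwitz's theorem. By the proof of (iii), its closure contains every finitely supported sequence with a large site.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hardy}]
Let $S_+$ and $S_-$ be the products in \eqref{S} over $n\ge0$ and $n<0$, and let $c_+=\prod_{n\ge0}\rho_n>0$. The series for $a_\pm$, $b_+$ and $b_-^*$ contain only nonnegative powers of $z$. They converge in $\D$ for $\ell^2$ sequences, for the same reason as \eqref{a}. From $S=S_+S_-$ we obtain
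\begin{equation}\label{split}
a=a_+a_-+b_+b_-^*,\qquad b^*=b_+^*a_-+a_+^*b_-^* .
\end{equation}

\textbf{(1) Finitely supported data.} Consider a solution on $[0,t]$ whose datum has finite support and satisfies $|q_n|<1$ for $n\ge0$. Viewing \eqref{AL} as a linear equation with bounded coefficients, we see that the solution decays faster than any exponential in $n$. All entries of $S_\pm$ are therefore analytic in $\C\setminus\{0\}$. The conjugated matrices $\diag(1,z^{-n})(V_n+W_n)\diag(1,z^n)$ tend to $i\diag(z^{-1},-z)$ as $n\to\pm\infty$. So \eqref{Lax} gives
$$ a(z,t)=a(z,0),\qquad b^*(z,t)=e^{-it\varphi(z)}b^*(z,0). $$

At each time $|b_+|<|a_+|$ on $\T$. This remains true when $q$ is replaced by $sq$ with $0\le s\le1$, so $a_+$ has no zeros in $\overline\D$ by the argument principle. By \eqref{split},
\begin{equation}\label{Phi}
\Phi_t:=\frac{c_+b_-^*}{a_+}=b^*-\frac{b_+^*}{a_+}\,a,
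\end{equation}
where everything is evaluated at time $t$. The first expression shows that $\Phi_t$ is analytic on $\overline\D$. The second shows that
$$|\Phi_t-e^{-it\varphi}b^*(\cdot,0)|\le|a|\quad\text{on }\T,$$
and that $(\Phi_t-e^{-it\varphi}\Phi_0)/a$ is analytic in $\D\setminus\{0\}$.

\textbf{(2) Passage to the limit.} Fix $t$. By continuous dependence, the solution with datum $q^j$ exists on $[0,t]$ for large $j$. By step (1) and \eqref{O}, $O^j\Phi_t^j$ lies in the unit ball of $H^\infty$. Let $F_t$ be the weak-$*$ limit of a subsequence. Since $O^j\overline{b^j}$ and $O^ja^j$ converge boundedly in measure, the inequality of step (1) passes to the limit and gives (a). The convergence is locally uniform in $\D$, and for $t=0$ the whole sequence converges to $F_0=Oc_+b_-^*/a_+$. Hurwitz's theorem now gives the order of vanishing in (b).

Suppose that $a(z_0)=F_0(z_0)=0$. Then $b_-^*(z_0)=0$, and $a_-(z_0)=0$ by the first identity in \eqref{split}. Each $S_n(z_0)$ is invertible, so the first column of the product over $n<-m$ vanishes at $z_0$ for every $m\ge0$. But its first entry tends to $1$ as $m\to\infty$, by \eqref{a}. This contradiction completes the proof of (b).
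\end{proof}

\section{The Riemann--Hilbert Problem for Bounded Data}\label{sec:RHP}

For $\Lambda\ge1$, let $\mathcal B_\Lambda=\{q:\|q\|_\infty<\Lambda\}$, with the topology of pointwise convergence. In this section we prove:

\begin{proposition}\label{prop:tau}
There are continuous functions $\sigma_n,\tau_n$ on $\C\times\mathcal B_\Lambda$, real-analytic in $\zeta\in\C$, such that $\tau_n(0;q)=1$ and the solution of \eqref{AL2} with datum $q$ satisfies
\begin{equation}\label{tau}
\tau_n(\zeta;q)\,q_n(\zeta)=\sigma_n(\zeta;q)
\end{equation}
near $\zeta=0$.
\end{proposition}

We take $\tau_n$ to be Widom's determinant \cite{W76} for a jump matrix built from Weyl functions. Kotani \cite{K24} constructed tau functions for KdV from Weyl functions in a similar spirit. For finite genus solutions of AL, formulas of the type \eqref{tau} are in \cite{MEKL95}.

By analyticity, \eqref{tau} persists along any path on which the solution can be continued. In particular, each $q_n(t)$ extends to a meromorphic function $Q_n(t;q)$ on the real line.

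\begin{definition}
For $T>0$, let $\mathcal U_T$ be the set of $q\in\ell^\infty$ such that
$$(1-|q_n|^2)\bigl(1-|Q_n(t;q)|^2\bigr)<0$$
for some $n\in\Z$ and some $t\in(0,T)$.
\end{definition}

\begin{corollary}\label{cor:sign}
We have $T_+<T$ on $\mathcal U_T$. The set $\mathcal U_T\cap\mathcal B_\Lambda$ is open in $\mathcal B_\Lambda$, and $\mathcal U_T$ is invariant under translations and constant phase factors. If $0\le s<T_+(q)$ and $q(s)\in\mathcal U_T$, then $q\in\mathcal U_{T+s}$.
\end{corollary}

\begin{proof}
The first claim holds because the sign of $\rho_n$ is conserved. For the second, move $t$ slightly so that $\tau_n(t;q)\neq0$, and use the continuity of $\sigma_n$ and $\tau_n$. The others follow from the uniqueness of meromorphic continuation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tau}]
\textbf{(1) Weyl solutions.} The matrix $L_n$ maps the line through $(1,\xi_n)^T$ to the line through $(1,\xi_{n+1})^T$, and the line through $(\eta_n,1)^T$ to the line through $(\eta_{n+1},1)^T$, when
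\begin{equation}\label{ric}
\xi_{n+1}=\frac{z(\bar q_n+\xi_n)}{1+q_n\xi_n},\qquad
\eta_n=\frac{z\eta_{n+1}-q_n}{1-z\bar q_n\eta_{n+1}} .
\end{equation}
Let $r=(200\Lambda^2)^{-1}$ and $|z|\le2r$. The first map sends the disc $|\xi|<1/(4\Lambda)$ into $|\xi|\le1/(60\Lambda)$. The second sends $|\eta|<2\Lambda$ into $|\eta|\le1.1\Lambda$. Both are thus uniform contractions for the hyperbolic metrics, and each recursion has exactly one two-sided orbit in its disc.

These orbits are uniform limits of finite compositions of the maps. Hence they are analytic in $z$ and continuous in $q\in\mathcal B_\Lambda$. The matrix
$$ \Psi_n=\mat{1}{\eta_n}{\xi_n}{1} $$
is invertible, and $\xi_n=z\bar q_{n-1}+O(z^2)$, $\eta_n=-q_n+O(z)$.

\textbf{(2) Time evolution.} Let $\zeta$ be small. Define $Y_n(\zeta,z)$ as the value at $s=1$ of the solution of
$$ dY/ds=\bigl(\zeta V_n(s\zeta)+\bar\zeta W_n(s\zeta)\bigr)Y,\qquad Y|_{s=0}=I. $$
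It is analytic for $z\ne0$, and $Y_n^\sharp=Y_n$. By \eqref{Lax}, $Y_{n+1}L_n(0)=L_n(\zeta)Y_n$. On $|z|=r$ we have $Y_n=I+O(|\zeta|)$, uniformly in $n$. The columns of $Y_n\Psi_n(0)$ therefore define orbits of \eqref{ric} at time $\zeta$ that stay in the two discs. By uniqueness,
$$ Y_n\Psi_n(0)=\Psi_n(\zeta)\diag(d_1,d_2),\qquad|z|=r. $$
Taking diagonal entries in the equation for $Y_n\Psi_n(0)$, we get
\begin{align*}
\frac{d}{ds}\log d_1&=i\zeta\bigl(z^{-1}-q_n\bar q_{n-1}+z^{-1}q_n\xi_n\bigr)-i\bar\zeta q_{n-1}\xi_n,\\
\frac{d}{ds}\log d_2&=i\zeta\bar q_{n-1}\eta_n-i\bar\zeta\bigl(z\bar q_n\eta_n+z-\bar q_nq_{n-1}\bigr).
\end{align*}
So $e^{-i\zeta/z}d_1$ and $d_2$ extend analytically to $|z|\le r$. At $z=0$ the first equals $1$, and the second equals a positive number $d$.

\textbf{(3) The Riemann--Hilbert problem.} Fix $n$, and let $\Sigma$ be the boundary of the annulus $r<|z|<1/r$. On the inner circle set
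$$ G=\Psi_n(0)\diag(e^{-i\zeta/z},1)\Psi_n(0)^{-1}, $$
and extend $G$ to the outer circle by $G=G^\sharp$. This jump matrix is defined for all $\zeta\in\C$ and depends only on the datum.

\begin{problem}\label{RHP}
Find $X$, analytic off $\Sigma$ and continuous up to $\Sigma$ from each side, with $X(\infty)=I$ and $X_{\rm disc}=X_{\rm ann}G$ on $\Sigma$. Here $X_{\rm ann}$ and $X_{\rm disc}$ are the boundary values from the annulus and from the two complementary discs.
\end{problem}

For small $\zeta$, let $\Xi$ equal $Y_n$ in the annulus and the analytic extension of $Y_nG$ in the two discs. The extension exists by step (2) and the symmetry $\sharp$, and
$$ \Xi(0)=\mat{1}{q_n(0)-d\,q_n(\zeta)}{0}{d},\qquad \Xi(\infty)=\mat{d}{0}{*}{1}. $$
Hence $X=\Xi(\infty)^{-1}\Xi$ solves Problem \ref{RHP}, and
\begin{equation}\label{recon}
q_n(\zeta)=q_n(0)X_{11}(0)-X_{12}(0).
\end{equation}

\textbf{(4) Solution by determinants.} Let $\mathcal H\subset L^2(\Sigma)$ be the Hardy space of row vectors on the annulus, and $P$ the Cauchy projection onto $\mathcal H$. Let $M_G$ be right multiplication by $G$, and $\mathcal T_G=PM_G|_{\mathcal H}$. The first row $x$ of $X_{\rm ann}$ satisfies $\mathcal T_Gx=(1,0)$. Moreover
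$$ \mathcal T_G\mathcal T_{G^{-1}}=I-K,\qquad K=PM_G(I-P)M_{G^{-1}}|_{\mathcal H}. $$
The commutators $[P,M_{G^{\pm1}}]$ have kernels bounded by $C\|G^{\pm1}\|_{C^1(\Sigma)}$, so $K$ is a product of two Hilbert--Schmidt operators. In trace norm, it is continuous in $(\zeta,q)$ and entire in $\zeta,\bar\zeta$ taken as independent variables. It vanishes at $\zeta=0$.

Put $\tau_n=\det(I-K)$. The function $\det(I-K)(I-K)^{-1}$ extends to an entire function of the trace class operator $K$ \cite[Chapter 5]{Simon}. Therefore
$$ \sigma_n=\frac1{2\pi i}\oint_{|z|=r}\Bigl(\mathcal T_{G^{-1}}\det(I-K)(I-K)^{-1}(1,0)\Bigr)\,G\begin{pmatrix}q_n(0)\\-1\end{pmatrix}\frac{dz}{z} $$
has the stated regularity. For small $\zeta$ both Toeplitz operators are invertible, so the expression in large parentheses is $\tau_nx$. Now \eqref{tau} follows from \eqref{recon} and Cauchy's formula.
\end{proof}

\section{Perturbations of a Plane Wave}\label{sec:wave}

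Throughout this section $A>1$ and $\cos k\ne0$. Substituting $q=E(1+v)$ in \eqref{AL} gives $\dot v=\mathcal Lv+\mathcal N(v)$, where $\|\mathcal N(v)\|_\infty\le C\|v\|_\infty^2$ for $\|v\|_\infty\le1$, and
$$ (\mathcal Lv)_n=-iw\bigl(e^{ik}(v_{n+1}-v_n)+e^{-ik}(v_{n-1}-v_n)\bigr)-2iA^2\cos k\,(v_n+\bar v_n). $$
On the pair $(v,\bar v)$, the operator $\mathcal L$ is a convolution. Its symbol at frequency $2\kappa$ is
$$ m(\kappa)=2iw\sin k\sin2\kappa\;I+2i\cos k\mat{2w\sin^2\kappa-A^2}{-A^2}{A^2}{A^2-2w\sin^2\kappa}. $$
The eigenvalues have real parts $\pm\gamma(\kappa)$, where
\begin{equation}\label{gamma}
\gamma(\kappa)=4|\cos k\sin\kappa|\sqrt{w(A^2-w\sin^2\kappa)} .
\end{equation}
The maximum of $\gamma$ is the number $\gamma_*$ in \eqref{gammastar}. For $t\ge0$, the $2\times2$ matrix $e^{tm}$ and its $\kappa$-derivative are bounded by $C(1+t)^3e^{\gamma_*t}$. The same bound then holds for the $\ell^1$ norm of its Fourier coefficients. Thus, for every $\gamma_1>\gamma_*$,
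\begin{equation}\label{semigroup}
\|e^{t\mathcal L}\|_{\ell^\infty\to\ell^\infty}\le Ce^{\gamma_1t},\qquad t\ge0.
\end{equation}

\begin{proposition}\label{prop:seed}
Let $0<\lambda<\gamma_*$. For all large $T$ there is a finitely supported sequence $f^T$ with $\|f^T\|_1\le e^{-\lambda T}$ and $E(0)+f^T\in\mathcal U_{T+1}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:wave}, given Proposition \ref{prop:seed}]
(i) By Corollary \ref{cor:sign}, $\mathcal U=\bigcup_T\mathcal U_T$ is open in $\ell^\infty$. Let $q\in q^0+\ell^p$, and let $n_j,c_j$ be as in the definition of the background. The sequences $c_jq_{\cdot+n_j}+f^T$ are uniformly bounded and converge pointwise to $E(0)+f^T$, so they lie in $\mathcal U$ for large $j$. Hence $q+\bar c_jf^T_{\cdot-n_j}\in\mathcal U$. Since $\|f^T\|_p\to0$, the set $\mathcal U$ meets $q^0+\ell^p$ in an open and dense subset. The same argument for $\overline{q^0}$ treats negative times, and we intersect the two subsets.

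(ii) Taking $T=\lambda^{-1}\log(1/\eps)$ with $\lambda$ close to $\gamma_*$ gives the upper bound. Conversely, let $\|v(0)\|_\infty\le\eps$. By \eqref{semigroup}, Duhamel's formula and a continuity argument, $\|v(t)\|_\infty\le2C\eps e^{\gamma_1t}$ as long as the right side is below a fixed small constant. So $T_+\ge\gamma_1^{-1}\log(1/\eps)-C$ for each $\gamma_1>\gamma_*$.

(iii) The variables $e^{-ikn}\omega_n$ are again independent and uniform in $\D$. Almost surely, their translates are dense in $\overline\D^{\,\Z}$. On this event, whenever $e^{-\lambda T}\le\eps$, the sequence $E(0)+f^T$ is a pointwise limit of translates of $E(0)+\eps\omega$ multiplied by phase factors. By Corollary \ref{cor:sign}, $T_+(E(0)+\eps\omega)<T+1$. The lower bound follows from (ii), and negative times follow by conjugation.
\end{proof}

To prove the proposition we truncate a singular breather in the distant past. The control of the error follows the usual passage from linear to nonlinear instability, as in \cite{G00}.

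\begin{proof}[Proof of Proposition \ref{prop:seed}]
Choose $\kappa\in(0,\pi/2)$ and $\gamma_1>\gamma_*$ so that $\gamma=\gamma(\kappa)$ satisfies $2\gamma-\gamma_1>\lambda$.

\textbf{(1) The breather.} Define $\alpha\in(-\kappa,\kappa)$ by $A\sin\alpha=\sgn(\cos k)\sqrt w\sin\kappa$. Put $\nu=2w\sin k\sin2\kappa$ and
\begin{equation}\label{fg}
\begin{aligned}
f_n&=\cos\kappa\cosh\gamma t-\cos\alpha\cos(2\kappa n+\nu t),\\
g_n&=\cos\kappa\cosh(\gamma t+2i\alpha)-\cos\alpha\cos(2\kappa n+\nu t).
\end{aligned}
\end{equation}
Then $B_n=e^{2i\alpha}E_ng_n/f_n$ solves \eqref{AL} away from its poles, and
\begin{equation}\label{Brho}
1-|B_n|^2=-w\,f_{n+1}f_{n-1}/f_n^2 .
\end{equation}
For $k=0$ this is the solution of Coppini and Santini \cite{CS24}. Appendix \ref{app:breather} verifies it for all $k$.

Write $B=E(1+\beta)$. As $t\to-\infty$ we have $\beta=\beta^{(1)}+O(e^{2\gamma t})$ in $\ell^\infty$, and likewise for the time derivative. Here $\beta^{(1)}_n$ is a constant multiple of $e^{\gamma t}\cos(2\kappa n+\nu t)$. Comparing terms of order $e^{\gamma t}$ shows that $\dot\beta^{(1)}=\mathcal L\beta^{(1)}$.

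We have $f_0(0)<0$, whereas the mean of $f_{2j}(0)$ over $j\ge0$ is $\cos\kappa>0$. So for some odd $n$ and some $t$ close to $0$, we have $f_{n-1}(t)f_{n+1}(t)<0$ and $f_n(t)\ne0$. For very negative times all $f_n$ are positive. By \eqref{Brho},
\begin{equation}\label{BU}
B(t_0)\in\mathcal U_{1-t_0}\quad\text{for all sufficiently negative }t_0.
\end{equation}

\textbf{(2) Truncation.} Let $R=e^{(\gamma_1-\gamma)T}$. Let $\chi_n$ equal $1$ for $|n|\le R$, equal $0$ for $|n|\ge2R$, and be linear in between. Consider the solution $q=E(1+v)$ with $v(-T)=\chi\beta(-T)$. The difference $y=v-\chi\beta^{(1)}$ satisfies
$$ \dot y=\mathcal Ly+[\mathcal L,\chi]\beta^{(1)}+\mathcal N(v),\qquad \|y(-T)\|_\infty\le Ce^{-2\gamma T}. $$
The commutator term is bounded by $Ce^{\gamma t}/R$. Since $\gamma<\gamma_1<2\gamma$, the datum and the commutator each contribute at most $Ce^{\gamma_1t}$ to Duhamel's formula. For $-T\le t\le0$, and as long as $\|v\|_\infty\le1$, it follows that
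$$ \|v(t)\|_\infty\le C_1e^{\gamma t}+C\int_{-T}^te^{\gamma_1(t-s)}\|v(s)\|_\infty^2\,ds . $$
The constants do not depend on $T$. If $\|v(s)\|_\infty\le2C_1e^{\gamma s}$ for $s\le t$, the integral is at most $Ce^{2\gamma t}$. By continuity there is $t_0<0$, independent of $T$, such that $q$ exists on $[-T,t_0]$ with $\|v\|_\infty\le1$. We take $t_0$ so negative that \eqref{BU} holds and $\|\beta(t)\|_\infty\le1$ for $t\le t_0$.

\textbf{(3) Locality.} Let $\delta_j(t)=\max_{|n|\le j}|q_n(t)-B_n(t)|$. On $[-T,t_0]$ both solutions are bounded by $2A$, so $\delta_j(t)\le C\int_{-T}^t\delta_{j+1}(s)\,ds$ for $j\le R$. Iterating $l=\lfloor R\rfloor-j$ times gives $\delta_j(t_0)\le4A(CT)^l/l!$, which tends to zero as $T\to\infty$.

Thus $q(t_0)\to B(t_0)$ pointwise. By \eqref{BU} and Corollary \ref{cor:sign}, $q(-T)\in\mathcal U_{T+1}$ for large $T$. Up to a constant phase factor, $q(-T)=E(0)+f^T$ with $f^T=E(0)\chi\beta(-T)$. Finally,
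$$\|f^T\|_1\le CRe^{-\gamma T}=Ce^{-(2\gamma-\gamma_1)T}\le e^{-\lambda T}$$
for large $T$.
\end{proof}

\section{Periodic Data}\label{sec:periodic}

Fix $N\ge2$, put $g=N-1$, and let $\mathcal P$ be the set of $N$-periodic sequences all of whose sites are large. The monodromy matrix $M=L_N\cdots L_1$ has
\begin{equation}\label{M}
M_{11}=1+\dots+q_N\bar q_1z^{g},\qquad M_{12}=q_1+\dots+q_Nz^{g},
\end{equation}
and
$$ D(z):=\operatorname{tr}M=1+D_1z+\dots+D_{g}z^{g}+z^N,\qquad\det M=cz^N,\quad c=\rho_1\cdots\rho_N. $$
The \emph{spectral data} $(D,c)$ are conserved by \eqref{Lax}, and are invariant under translations. Since $L_n^\sharp=z^{-1}L_n$, we have $D_{N-j}=\overline{D_j}$. So the spectral data lie in a real form of $\C^N$, which we identify with $\R^N$.

Suppose that $D^2-4cz^N$ has simple roots. Then
$$ \Gamma:\quad y^2=D(z)^2-4cz^N $$
defines a compact Riemann surface of genus $g$. Its holomorphic differentials are spanned by $\varpi_l=z^l\,dz/y$, $0\le l<g$. Let $\Pi\subset\C^g$ be their period lattice, and let $e_0,\dots,e_{g-1}$ be the standard basis of $\C^g$.

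The antiholomorphic involution $\iota(z,y)=(1/\bar z,\bar y/\bar z^N)$ satisfies $\iota^*\varpi_l=-\overline{\varpi_{g-1-l}}$. Hence the periods of the $\iota$-invariant cycles form a lattice of full rank in the real $g$-dimensional space
$$ \mathcal V=\{\xi\in\C^g:\ \xi_l=-\bar\xi_{g-1-l}\text{ for all }l\}. $$
Any two such cycles have intersection number zero, because $\iota$ reverses orientation. Let $\J=\mathcal V/(\mathcal V\cap\Pi)$, a real subtorus of the Jacobian, and put
$$ U(\zeta)=i\zeta e_0+i\bar\zeta e_{g-1}\in\mathcal V. $$
We will prove the following three propositions.

\begin{proposition}\label{prop:liouville}
Let $q\in\mathcal P$, and let $Z\subset\C$ be a closed discrete set with $0\notin Z$. Suppose that the solution of \eqref{AL2} can be continued along every polygonal path from $0$ that avoids $Z$. Then $q$ is a plane wave.
\end{proposition}

\begin{proposition}\label{prop:abel}
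Let $q\in\mathcal P$ have a smooth curve $\Gamma$. There are a set $\mathcal Y\subset\mathcal P$ containing $q$, a set $\mathcal S\subset\J$, and a continuous proper map $\pi:\mathcal Y\to\J\setminus\mathcal S$ with $\pi(q)=0$, such that:
\begin{itemize}
\item[(a)] all elements of $\mathcal Y$ have the spectral data of $q$;
\item[(b)] the local flow of \eqref{AL2} preserves $\mathcal Y$, and $\pi(q'(\zeta))=\pi(q')+U(\zeta)$ for $q'\in\mathcal Y$;
\item[(c)] the lift of $\mathcal S$ to $\mathcal V$ is the zero set of a real-analytic function.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:dense}
For almost every $q\in\mathcal P$, the curve $\Gamma$ is smooth, no plane wave has the spectral data of $q$, and the half-line $\{U(t):t\ge0\}$ is dense in $\J$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:periodic}, given Propositions \ref{prop:liouville}--\ref{prop:dense}]
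By conjugation it suffices to treat $T_+$. Let $q$ be as in Proposition \ref{prop:dense}, and suppose that $T_+(q)=\infty$. Then the dense half-line $U(t)$ lies in the image of $\pi$, and in particular avoids $\mathcal S$. Since $\pi$ is proper, it maps onto $\J\setminus\mathcal S$.

The analytic set $\mathcal S\ne\J$ is a finite union of analytic submanifolds of dimension less than $g$. Suppose that one of them has dimension $g-1$. If $U(1)$ were transverse to it at some point, the dense half-line would cross it. So $U(1)$ is everywhere tangent to it, and $\mathcal S$ contains a segment in this direction. By (c), $\mathcal S$ contains the whole line, which is dense. This is impossible, and therefore $\dim\mathcal S\le g-2$.

We claim that for some $\xi\in\J\setminus\mathcal S$, the set
$$Z=\{\zeta\in\C:\xi+U(\zeta)\in\mathcal S\}$$
is discrete. If $g=1$, then $\mathcal S$ is empty. If $g\ge2$, apply Sard's theorem to the projection of the lifted submanifolds to the $(g-2)$-dimensional space $\mathcal V/U(\C)$. It shows that $Z$ is countable for almost every $\xi$. A countable real-analytic set is discrete, which proves the claim.

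Choose $q'\in\mathcal Y$ with $\pi(q')=\xi$. By properness, its solution stays bounded along every polygonal path that avoids $Z$. Proposition \ref{prop:liouville} shows that $q'$ is a plane wave. By (a), this contradicts the choice of $q$.
\end{proof}

\subsection{A Liouville Theorem}

If all sites are large, put $w_n=|q_n|^2-1$ and $u_n=\log w_n$. Then \eqref{cons} gives
\begin{equation}\label{toda}
\Delta u_n=4(2w_n-w_{n+1}-w_{n-1}),
\end{equation}
where $\Delta$ is the Laplacian in $\zeta$. The link between AL and the two-dimensional Toda lattice is due to Vekslerchik \cite{V95}. For large sites the sign in \eqref{toda} is that of the Toda equations for cyclic Higgs bundles, where uniqueness theorems for entire solutions are known \cite{LM20}. We need a version that allows isolated singularities.

\begin{proof}[Proof of Proposition \ref{prop:liouville}]
By \eqref{tau}, the continued solution is single-valued on $\C\setminus Z$. The mean $\bar u=N^{-1}\sum_{n=1}^Nu_n$ is constant. Let $v=(u_n-\bar u)_{n=1}^N$. We use \eqref{toda}, the inequality $(x-x')(e^x-e^{x'})\ge4(e^{x/2}-e^{x'/2})^2$, and $\min v_n\le0$ to get
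\begin{equation}\label{coercive}
v\cdot\Delta v=4\sum_{n=1}^N(u_{n+1}-u_n)(w_{n+1}-w_n)\ge\frac{16e^{\bar u}}{N}\bigl(e^{\max v_n/2}-1\bigr)^2 .
\end{equation}

\textbf{(1) An interior bound.} Since $\sum v_n=0$, we have $|v|\le2N\max v_n$. With $\vartheta=1/(4N)$, \eqref{coercive} yields a constant $c_0>0$ such that
$$\Delta|v|\ge c_0(e^{\vartheta|v|}-1)\quad\text{wherever }v\ne0.$$
We now use the barrier argument of Keller and Osserman \cite{K57,O57}. If the closed disc $|\zeta-\zeta_1|\le R$ avoids $Z$, set
$$ \psi=\frac1\vartheta\log\Bigl(1+\frac8{c_0\vartheta R^2}\Bigr)+\frac2\vartheta\log\frac{R^2}{R^2-|\zeta-\zeta_1|^2}. $$
This function is positive, tends to infinity at the boundary, and obeys $\Delta\psi\le c_0(e^{\vartheta\psi}-1)$. Hence $|v|-\psi$ has no positive maximum, and
\begin{equation}\label{KO}
|v(\zeta_1)|\le\frac1\vartheta\log\Bigl(1+\frac8{c_0\vartheta R^2}\Bigr).
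\end{equation}

\textbf{(2) Removal of singularities.} Let $\zeta_0\in Z$, and let $r=|\zeta-\zeta_0|$ be small. The lowest homogeneous Taylor terms at $\zeta_0$ of $\sigma_n$ and $\tau_n$, $1\le n\le N$, vanish on finitely many rays. On a closed sector that avoids these rays, each $|q_n|$ is comparable to an integer power of $r$.

Suppose that one of the powers is negative, so that $\max w_n\ge r^{-2}/C$ on the sector. Let $H=(1+|v|^2)^{1/2}$. By \eqref{KO}, $H\le C\log(1/r)$. By \eqref{coercive}, $\Delta H\ge(v\cdot\Delta v)/H$ is nonnegative, and on the sector it is at least $1/(Cr^2\log(1/r))$. The circular mean $\bar H$, as a function of $s=\log(1/r)$, therefore satisfies
$$\bar H''(s)\ge\frac1{Cs},\qquad \bar H(s)\le Cs$$
for large $s$. These inequalities are incompatible.

So the solution is bounded on the sector. The local solution starting from a point of the sector close to $\zeta_0$ then extends it across $\zeta_0$.

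\textbf{(3) Conclusion.} The solution now exists on all of $\C$. Letting $R\to\infty$ in \eqref{KO} gives $v\equiv0$. Thus $\rho_n$ depends neither on $n$ nor on $\zeta$. By \eqref{cons}, $h_n$ does not depend on $n$, so $q$ is a plane wave.
\end{proof}

\subsection{Linearization on the Jacobian}

The linearization is classical \cite{MEKL95}. We include it because we need the exact velocity and the properness. We use two standard facts about hyperelliptic curves \cite[Chapter IIIa]{Mumford}. First, an effective divisor of degree $g$ is linearly equivalent to a different effective divisor if and only if it contains a fiber of the projection $z$. Second, the Abel images of the effective divisors of degree $g$ that contain a given point form a translate of the theta divisor.

\begin{proof}[Proof of Proposition \ref{prop:abel}]
\textbf{(1) The Abel map.} For any element of $\mathcal P$ with the given spectral data, we have $y^2=(M_{22}-M_{11})^2+4M_{12}M_{21}$. The equations
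$$M_{12}(z)=0,\qquad y=M_{22}(z)-M_{11}(z)$$
therefore define an effective divisor $\mathcal D$ that contains no fiber. By \eqref{M} it has degree $g$ and avoids the four points over $z=0,\infty$. Let $\mathcal A_1\in\C^g/\Pi$ be its Abel image. Define $\mathcal A_n$ in the same way from $L_{n+N-1}\cdots L_n$.

Let $\Theta$ be the set of Abel images of effective divisors of degree $g$ that contain one of these four points. It is a union of four translates of the theta divisor, and $\mathcal A_n\notin\Theta$.

By \eqref{Lax}, $\partial M=[V_1,M]$ and $\dbar M=[W_1,M]$. At a simple root $\mu$ of $M_{12}$ this gives
$$ \partial\mu=-\frac{iq_1y}{\mu M_{12}'(\mu)},\qquad \dbar\mu=\frac{iq_Ny}{M_{12}'(\mu)} . $$
For $0\le l<g$, the residue theorem and \eqref{M} yield
$$\sum_\mu\frac{\mu^l\partial\mu}{y}=i\delta_{l,0},\qquad\sum_\mu\frac{\mu^l\dbar\mu}{y}=i\delta_{l,g-1}.$$
Data for which $M_{12}$ has simple roots are dense, since the discriminant is a polynomial in $q,\bar q$ that is nonzero when only $q_1$ and $q_N$ are nonzero. By continuity, $\mathcal A_1$ always moves by $U(\zeta)$ along the local flow. The same holds for each $\mathcal A_n$.

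Let $\mathcal Y$ consist of the $q'\in\mathcal P$ with the spectral data of $q$ for which $\mathcal A_n(q')-\mathcal A_n(q)$ lies in $\J$ and is independent of $n$. Call this common value $\pi(q')$, and set
$$ \mathcal S=\{\xi\in\J:\ \mathcal A_n(q)+\xi\in\Theta\text{ for some }n\}. $$
Properties (a) and (b) are now clear. Property (c) holds with a product of $4N$ theta functions.

\textbf{(2) Properness.} Consider a sequence in $\mathcal Y$ whose images converge in $\J\setminus\mathcal S$. Along a subsequence, the divisors $\mathcal D$ converge to an effective divisor $\mathcal D_\infty$ whose Abel image is not in $\Theta$. Thus $\mathcal D_\infty$ avoids the points over $0$ and $\infty$. It also contains no fiber, since all fibers are equivalent.

Suppose that the polynomials $M_{11}$ are unbounded. After division by their norms, a subsequence converges to a nonzero polynomial of degree at most $g$. It vanishes at $0$, because $M_{11}(0)=1$. The function $2M_{11}-D+y$ vanishes on $\mathcal D$, so by Hurwitz's theorem the limit also vanishes on $\mathcal D_\infty$. As $\mathcal D_\infty$ contains no fiber, this gives $g$ further roots, counted with multiplicity. That is impossible.

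So $M_{11}$ is bounded. On $\T$ we have $|M_{11}|^2-|M_{12}|^2=c$, hence $M_{12}$ and $q_1=M_{12}(0)$ are bounded. The same argument applies at each site. A limit point has $|q_n|\ge1$ and $\prod\rho_n=c\ne0$. It therefore lies in $\mathcal P$, and by continuity in $\mathcal Y$.
\end{proof}

\subsection{Absence of Resonances}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
\textbf{(1) Reduction to spectral data.} Replace $\bar q_n$ by an independent variable $r_n$. The spectral data then define a polynomial map $\C^{2N}\to\C^N$. If $q_nr_n=1$ for all $n$, then $c=0$ and $D=\prod_n(1+zq_{n+1}/q_n)$. So the image contains the hyperplane $c=0$. Its Zariski closure is irreducible and contains points with $c\neq0$, hence is all of $\C^N$.

It follows that the real map $\mathcal P\to\R^N$ is a submersion almost everywhere, and that preimages of null sets are null. The spectral data of $N$-periodic plane waves lie on finitely many curves in $\R^N$. The data with a singular $\Gamma$ lie in an algebraic hypersurface, because $\Gamma$ is smooth when $D$ has simple roots and $c\ne0$ is small. It remains to prove density of the half-line for almost every $(D,c)$. This is clear for $g=1$, so let $g\ge2$.

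\textbf{(2) Analytic continuation.} If the half-line is not dense, Kronecker's theorem puts $U(1)$ in the real span of the periods of $g-1$ independent $\iota$-invariant cycles $\lambda_1,\dots,\lambda_{g-1}$. These cycles have zero intersection numbers, and
\begin{equation}\label{res}
\det\Bigl(U(1),\oint_{\lambda_1}\varpi,\dots,\oint_{\lambda_{g-1}}\varpi\Bigr)=0 .
\end{equation}
Suppose that this happens on a set of positive measure in $\R^N$. Locally there are only countably many choices of cycles, so one choice satisfies \eqref{res} on a set of positive measure. The determinant is holomorphic in $(D,c)$. Hence \eqref{res} holds identically, and it persists when the cycles are transported along any path in the connected set of complex data with smooth $\Gamma$.

Choose distinct $z_1,\dots,z_N$ with product $(-1)^N$, such that the numbers $z_j-z_j^{-1}$ are linearly independent over $\mathbb Q$. This is possible because, for $N\ge3$, they are linearly independent as functions on the variety $\prod z_j=(-1)^N$. We transport \eqref{res} to $D=\prod_j(z-z_j)$ and small $c\ne0$.

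\textbf{(3) The limit $c\to0$.} The branch points now form $N$ pairs, one near each $z_j$. Let $a_j$ be a small fixed circle around $z_j$, on the sheet where $y$ is close to $D$. In homology $\sum_{j=1}^Na_j=0$, and $a_1,\dots,a_g$ span a Lagrangian subspace $\mathfrak a$ of $H_1(\Gamma,\mathbb Q)$.

When $c$ goes once around $0$, the two points of each pair make a half turn. By the Picard--Lefschetz formula, $m$ such circuits replace a cycle $\lambda$ by $\lambda+m\,\mathsf N\lambda$, where
$$ \mathsf N\lambda=\pm\sum_{j=1}^N(\lambda\cdot a_j)\,a_j . $$
In particular, $\lambda\cdot\mathsf N\lambda=0$ only if $\lambda\in\mathfrak a=\ker\mathsf N$.

After a rational change of basis, we may assume that $\mathsf N\lambda_1,\dots,\mathsf N\lambda_s$ are independent and that $\lambda_{s+1},\dots,\lambda_{g-1}\in\mathfrak a$. After $m$ circuits, the determinant in \eqref{res} is a polynomial in $m$ that vanishes for all integers $m$. Its coefficient of $m^s$ shows that \eqref{res} also holds for the cycles
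\begin{equation}\label{cycles}
\mathsf N\lambda_1,\dots,\mathsf N\lambda_s,\ \lambda_{s+1},\dots,\lambda_{g-1}\in\mathfrak a .
\end{equation}
These cycles are independent. Indeed, suppose that $\lambda$ is in the span of $\lambda_1,\dots,\lambda_s$ and $\mathsf N\lambda$ is in the span of the remaining $\lambda_j$. Then $\lambda\cdot\mathsf N\lambda=0$, so $\mathsf N\lambda=0$ and $\lambda=0$.

As $c\to0$, the period of $a_j$ tends to $p_j=2\pi i\,\bigl(z_j^l/D'(z_j)\bigr)_{0\le l<g}$. The vectors $p_1,\dots,p_g$ form a basis of $\C^g$, and by the residue theorem
$$ \sum_{j=1}^Np_j=0,\qquad 2\pi\,U(1)=\sum_{j=1}^N(z_j-z_j^{-1})\,p_j . $$
In this basis the coordinates of $2\pi U(1)$ are $(z_j-z_j^{-1})-(z_N-z_N^{-1})$, and the limiting periods of the cycles \eqref{cycles} have rational coordinates. The limit of \eqref{res} is thus a nontrivial rational relation among the numbers $z_j-z_j^{-1}$. This contradicts their choice.
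\end{proof}

\appendix

\section{The Lax Equations}\label{app:lax}

The conjugate of the second equation in \eqref{AL2} is $\partial\bar q_n=-i\rho_n\bar q_{n-1}$. This gives the first identity in \eqref{cons}. The second is
$$\dbar h_n=-i\rho_n|q_{n+1}|^2+i\rho_{n+1}|q_n|^2=i(\rho_{n+1}-\rho_n).$$
The flows commute because
$$ \dbar(\rho_nq_{n+1})=i\rho_n(q_n-\bar q_nq_{n+1}q_{n-1})=\partial(\rho_nq_{n-1}). $$
Multiplying the matrices in \eqref{LV}, we find
$$ V_{n+1}L_n-L_nV_n=i\rho_n\mat{0}{q_{n+1}}{-z\bar q_{n-1}}{0}=\partial L_n . $$
The second equation in \eqref{Lax} follows on applying $\sharp$, since $L_n^\sharp=z^{-1}L_n$.

\section{Verification of the Breather}\label{app:breather}

In \eqref{fg}, write $c_1=\cos\kappa$, $c_2=\cos\alpha$, $Y=\pi+2\kappa n+\nu t$ and $C_j=\cosh(\gamma t+ij\alpha)$. Then $f_n=c_1C_0+c_2\cos Y$ and $g_n=c_1C_2+c_2\cos Y$. With $\Omega=4c_1c_2(c_1c_2+C_0\cos Y)$, the addition formulas give
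$$ |g_n|^2-f_n^2=-\Omega\sin^2\alpha,\qquad f_{n+1}f_{n-1}-f_n^2=-\Omega\sin^2\kappa . $$
Since $A^2\sin^2\alpha=w\sin^2\kappa$, we obtain $A^2|g_n|^2-f_n^2=wf_{n+1}f_{n-1}$, which is \eqref{Brho}. Equation \eqref{AL} for $B$ then becomes
\begin{equation}\label{bilinear}
\dot g_nf_n-g_n\dot f_n=iw\sum_\pm e^{\pm ik}(g_nf_n-g_{n\pm1}f_{n\mp1}).
\end{equation}
We compute
\begin{align*}
\dot g_nf_n-g_n\dot f_n&=2i\gamma c_1c_2\sin\alpha\,(c_1+C_1\cos Y)-\nu c_1c_2(C_0-C_2)\sin Y,\\
g_nf_n-g_{n\pm1}f_{n\mp1}&=4c_1c_2^2\sin^2\kappa\,(c_1+C_1\cos Y)\pm c_1c_2\sin2\kappa\,(C_0-C_2)\sin Y.
\end{align*}
So \eqref{bilinear} holds if $\nu=2w\sin k\sin2\kappa$ and $\gamma\sin\alpha=4w\cos k\cos\alpha\sin^2\kappa$. The first condition is the definition of $\nu$. The second follows from \eqref{gamma} and the definition of $\alpha$.

\end{document}
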